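\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathcal W}
\newcommand{\id}{{\rm id}}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{{\rm Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Loewner equations without normal forms]{Loewner equations on complete hyperbolic domains without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Arosio: on a complete hyperbolic domain of $\C^q$, the Loewner PDE of a dilation Herglotz vector field has a univalent solution with range $\C^q$, whose normalization is bounded near the origin when there are no real resonances. The solution comes from one linear equation in a space of power series, which is solved by a Neumann series. An exponential weight in time lets the same argument cover the resonant case.
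\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Loewner theory is built on two equations driven by a time-dependent holomorphic vector field $H(z,t)$ on a domain $D$. They are the Loewner PDE
\begin{equation}\label{PDE}
\frac{\partial f_t(z)}{\partial t}=-df_t(z)H(z,t),\quad \hbox{a.e. } t\geq 0,\ z\in D,
\end{equation}
and the equation of its characteristics, the Loewner ODE
\begin{equation}\label{ODE}
\frac{\partial}{\partial t}\vp_{s,t}(z)=H(\vp_{s,t}(z),t)\quad \hbox{for a.e. } t\geq s,\qquad \vp_{s,s}(z)=z.
\end{equation}
In the unit disc they go back to Loewner \cite{Loewner}, Kufarev \cite{Kufarev} and Pommerenke \cite{Pommerenke}. Pfaltzgraff \cite{Pfaltzgraff} carried them to the unit ball of $\C^q$. On complete hyperbolic manifolds they were studied in \cite{BCD}, \cite{AB}, \cite{ABHK}, and the last of these papers reduces (\ref{PDE}) to the functional equation
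\begin{equation}\label{functional}
f_t\circ\vp_{s,t}=f_s,\quad 0\leq s\leq t.
\end{equation}

We consider {\sl dilation} Herglotz vector fields $H(z,t)=\Lambda z+O(|z|^2)$, for which the eigenvalues $\nu_1,\dots,\nu_q$ of $\Lambda$ lie in the open left half-plane (see Definition \ref{herglotz}). A {\sl real resonance} is a relation
$$\Re(i_1\nu_1+\dots+i_q\nu_q)=\Re\nu_j,\qquad I=(i_1,\dots,i_q)\in\N^q,\quad |I|\geq 2.$$
In the ball, Graham, Hamada, G. Kohr and M. Kohr \cite{GHKK} solved (\ref{PDE}) under a condition on $\Lambda$ which rules out real resonances. Resonances were then allowed by Arosio \cite{Ares} for diagonal $\Lambda$, and by Voda \cite{Voda} when $\Re\langle\Lambda z,z\rangle<0$ for $z\neq0$. The general result is due to Arosio.

\begin{theorem}[\cite{Arosio}]\label{intro}
Let $H(z,t)=\Lambda z+O(|z|^2)$ be a dilation Herglotz vector field on a complete hyperbolic domain $D\subset\C^q$. Then (\ref{PDE}) has a locally absolutely continuous solution $(f_t\colon D\to\C^q)$ consisting of univalent mappings whose images exhaust $\C^q$. If $\Lambda$ has no real resonance, the solution can be chosen with $(e^{\Lambda t}\circ f_t)$ uniformly bounded near the origin.
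\end{theorem}

For general Herglotz vector fields, whose range need not be $\C^q$, univalent solutions with values in $\C^q$ were later obtained on complete hyperbolic starlike domains by Arosio, Bracci and Wold \cite{ABW}; see also Gorai and Paul \cite{GP}. The identification of the range is related to Bedford's conjecture on non-autonomous basins, which was studied in \cite{Peters}, \cite{AAM} among others and settled by Bera and Verma \cite{BV}.

The proof in \cite{Arosio} follows Rosay and Rudin \cite{RR} and Peters \cite{Peters}. A Poincar\'e--Dulac induction on the degree, based on a spectral splitting of the spaces of homogeneous polynomial mappings, conjugates $\vp_n\doteq\vp_{n,n+1}$ to triangular polynomial automorphisms up to high order. A limiting argument then makes the conjugacy exact. This argument and the determination of the range both need estimates for long compositions of triangular automorphisms. The proofs in \cite{Voda} and \cite{AAM} also consist of a formal stage, carried out degree by degree, and a separate convergence stage.

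The proof given here has one stage and uses no normal form. Put $A=e^\Lambda$, with eigenvalues $\lambda_j=e^{\nu_j}$. We look for a solution of the non-autonomous Schr\"oder equation $h_{n+1}\circ\vp_n=A\circ h_n$ of the form $h_n=\id+\theta^{-n}u_n$, where $(u_n)$ is bounded and $\theta\leq1$. The equation becomes
\begin{equation}\label{linear}
A\circ u_n-\theta^{-1}u_{n+1}\circ\vp_n=\theta^n(\vp_n-A),
\end{equation}
which is linear in $(u_n)$. In suitable linear coordinates all the $\vp_n$ are close to one diagonal matrix. Hence the left-hand side is a small perturbation of an operator which acts on each Taylor coefficient separately, by
$$(x_n)\mapsto(\lambda_jx_n-\theta^{-1}\lambda^Ix_{n+1}).$$
A geometric series gives a right inverse of this map unless $\theta=|\lambda^I/\lambda_j|$. Without real resonances we take $\theta=1$. Otherwise we take $\theta$ slightly smaller. Then $h_n$ is univalent on a polydisc of radius comparable to $\theta^n$, and this suffices because the orbits tend to the origin faster.

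The separate ingredients have precedents. The discretization of time and the extension formula (\ref{chain}) are Arosio's \cite{Ares}, \cite{Arosio}. Voda \cite{Voda} handles resonances by letting the normalized solution grow polynomially, and the univalence argument in Section \ref{local} is a variant of his. Conjugacies of subexponential growth appear in Abate, Abbondandolo and Majer \cite{AAM}, who use rescaling and the implicit function theorem in a sequence space for their convergence stage. Rescaling in a majorant norm is a classical way to prove Poincar\'e's linearization theorem \cite{Meyer}, \cite[\S5]{IY}, and Wu \cite{Wu} applies majorant norms to random and almost periodic systems. Shifting a spectrum by an exponential weight is standard in the theory of exponential dichotomies. Our contribution is the observation that, with the weight $\theta^n$, this non-resonant perturbation argument proves all of Theorem \ref{intro}.

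The complete statement, with regularity and uniqueness, is Theorem \ref{main}. The two general facts about (\ref{PDE}) and (\ref{ODE}) which \cite{Arosio} quotes from \cite{AB} and \cite{ABHK} are proved in the appendix, so no result of Loewner theory is assumed.

\section{Local conjugacy}\label{local}

We use the norm $|z|=\max_j|z_j|$ on $\C^q$ and the corresponding operator norm on matrices. The open unit polydisc is denoted by $\Delta$.

Throughout, $D\subset\C^q$ is a complete hyperbolic domain containing $0$, and $k_D$ is its Kobayashi distance. The balls $\Omega(r)\doteq\{z\in D:k_D(0,z)\leq r\}$, $r>0$, are compact, exhaust $D$, and form a basis of neighborhoods of $0$. Each is mapped into itself by every holomorphic self-mapping of $D$ fixing $0$ (see \cite{Kobayashi}). We also use Vitali's theorem: a locally bounded sequence of holomorphic mappings on $D$ converges uniformly on compacta if it converges pointwise on a dense subset of a nonempty open set.

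\begin{definition}
A {\sl dilation evolution family} is a family of univalent mappings $(\vp_{s,t}\colon D\to D)_{0\leq s\leq t}$ such that, for $s\leq\tau\leq t$,
$$\vp_{s,s}=\id,\qquad \vp_{s,t}=\vp_{\tau,t}\circ\vp_{s,\tau},\qquad \vp_{s,t}(z)=e^{\Lambda(t-s)}z+O(|z|^2),$$
where the eigenvalues of $\Lambda$ have negative real part. We write $\vp_n\doteq\vp_{n,n+1}$ for $n\in\N$, and $A\doteq e^\Lambda$.
\end{definition}

\begin{definition}
Let $0<\theta\leq 1$. The family is {\sl locally conjugate to $A$ with weight $\theta$} if $\Delta\subset D$ and there exist $\alpha\in(0,\theta)$ and holomorphic mappings $h_n\colon\Delta\to\C^q$ such that, for all $n\in\N$ and $z\in\Delta$,
\begin{equation}\label{conj}
|\vp_n(z)|\leq\alpha|z|,\qquad h_{n+1}(\vp_n(z))=Ah_n(z),\qquad |h_n(z)-z|\leq\theta^{-n}|z|^2.
\end{equation}
\end{definition}

\begin{proposition}\label{extension}
If a dilation evolution family is locally conjugate to $A$ with weight $\theta$, then (\ref{functional}) has a solution by univalent mappings $f_t\colon D\to\C^q$ such that $\bigcup_{t\geq0}f_t(D)=\C^q$ and $(\theta^te^{\Lambda t}\circ f_t)$ is uniformly bounded near the origin.
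\end{proposition}

\begin{proof}
Fix a Kobayashi ball $U=\Omega(r)\subset\Delta$, and let $s\geq0$. The sequence $(\vp_{s,n})_{n\geq s}$ preserves all Kobayashi balls about $0$. So it is locally bounded, and by (\ref{conj}) it tends to $0$ on $U$. By Vitali's theorem it tends to $0$ uniformly on each compact set $K\subset D$. Once $\vp_{s,n}(K)$ lies in $\Delta$ we can apply (\ref{conj}), which shows that
\begin{equation}\label{decay}
\sup_K|\vp_{s,n}|=O(\alpha^n)=o(\theta^n)
\end{equation}
and that $A^{-n}\circ h_n\circ\vp_{s,n}|_K$ no longer depends on $n$. Therefore
\begin{equation}\label{chain}
f_s(z)\doteq A^{-n}h_n(\vp_{s,n}(z)),\quad\hbox{for any integer $n\geq s$ with }\vp_{s,n}(z)\in\Delta,
\end{equation}
defines holomorphic mappings $f_s\colon D\to\C^q$. They satisfy (\ref{functional}) because $\vp_{t,n}\circ\vp_{s,t}=\vp_{s,n}$. On $U$ we may take $n=\lceil s\rceil$, and we get the uniform bound
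$$|\theta^se^{\Lambda s}f_s(z)|\leq 2\theta^{s-n}\|e^{\Lambda(s-n)}\|\leq 2\theta^{-1}e^{\|\Lambda\|},\quad z\in U.$$

Let $r_n\doteq\theta^n/8$. For $|z|\leq 2r_n$ we have $|h_n(z)-z|\leq r_n/2$, so Cauchy's estimate gives $\|dh_n-\id\|\leq1/2$ on $r_n\overline\Delta$. Hence $h_n$ is injective on $r_n\overline\Delta$. It also takes there every value $y$ with $|y|\leq r_n/2$, since $z\mapsto y+z-h_n(z)$ is a contraction of $r_n\overline\Delta$ into itself.

If $z\neq w$, then $\vp_{s,n}(z)$ and $\vp_{s,n}(w)$ are distinct, and by (\ref{decay}) they lie in $r_n\overline\Delta$ for large $n$. Thus $f_s(z)\neq f_s(w)$.

Finally let $w\in\C^q$. By (\ref{conj}) we have $\|A\|\leq\alpha<\theta$, so $|A^nw|\leq r_n/2$ for large $n$. Then $A^nw=h_n(z)$ for some $z\in\Delta$, that is, $w=f_n(z)$.
\end{proof}

\section{The non-autonomous Schr\"oder equation}

\begin{definition}
Let $\W$ be the space of sequences $a=(a_n)_{n\in\N}$ of power series $a_n(z)=\sum_{I\in\N^q}a_{n,I}z^I$ such that
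$$\|a\|\doteq\sum_{I}\sup_n|a_{n,I}|<\infty.$$
These are the absolutely convergent power series with coefficients in $\ell^\infty$, so $\W$ is a commutative Banach algebra under the product $(a_nb_n)$. We give $\W^q$ the norm $\|a\|=\max_j\|a^j\|$, and regard its elements as sequences of holomorphic mappings $\Delta\to\C^q$. Let $X\subset\W^q$ be the closed subspace of elements with no terms of degree $0$ or $1$.
\end{definition}

If $a\in\W^q$ has no terms of degree less than $k$, then $|a_n(z)|\leq\|a\||z|^k$ on $\Delta$. We identify a matrix with a constant sequence of linear mappings. Its norm in $\W^q$ is its largest absolute row sum. This equals its operator norm, and bounds its action on $X$ by left composition.

Let $(\vp_{s,t})$ be a dilation evolution family, and set $\vp\doteq(\vp_n)_{n\in\N}$. Let $\lambda_1,\dots,\lambda_q$ be the eigenvalues of $A$, let $\rho\doteq\max_j|\lambda_j|<1$, and let $L\doteq{\rm diag}(\lambda_1,\dots,\lambda_q)$.

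\begin{lemma}\label{scaling}
For each $\varepsilon>0$ there are linear coordinates in which $\Delta\subset D$, $\vp\in\W^q$ and $\|\vp-L\|\leq\varepsilon$.
\end{lemma}

\begin{proof}
Put $A$ in triangular form with diagonal $L$, and rescale the basis vectors so that $\|A-L\|\leq\varepsilon/2$. The $\vp_n$ preserve the Kobayashi balls, so they have a common bound $M$ on some polydisc $r\Delta\subset D$. For $0<\delta<r$, a dilation of the coordinates replaces $\vp_n(z)$ by $\delta^{-1}\vp_n(\delta z)$ and leaves $A$ unchanged. By Cauchy's estimates we then have
$$\|\vp-A\|\leq M\delta^{-1}\sum_{|I|\geq2}(\delta/r)^{|I|}=O(\delta),$$
which is at most $\varepsilon/2$ for small $\delta$.
\end{proof}

\begin{proposition}\label{core}
Let $\theta\in(\rho,1]$ satisfy
\begin{equation}\label{gap}
\theta\neq|\lambda^I/\lambda_j|\quad\hbox{for all $|I|\geq2$ and $1\leq j\leq q$.}
\end{equation}
Then, in suitable linear coordinates, $(\vp_{s,t})$ is locally conjugate to $A$ with weight $\theta$.
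\end{proposition}

\begin{proof}
Since $\lambda_j\neq0$ and $\lambda^I\to0$ as $|I|\to\infty$, condition (\ref{gap}) gives
$$\gamma\doteq\inf_{|I|\geq2,\ j}\big|\,|\lambda_j|-\theta^{-1}|\lambda^I|\,\big|>0.$$
This number does not depend on the coordinates. Fix $\alpha\in(\rho,\theta)$, choose $\varepsilon>0$ with
\begin{equation}\label{epsilon}
\rho+\varepsilon\leq\alpha,\qquad \varepsilon+\frac{\varepsilon}{\theta(1-\alpha)}\leq\frac\gamma2,
\end{equation}
and take the coordinates of Lemma \ref{scaling}. Then $\|L\|,\|\vp\|\leq\alpha$, and in particular $|\vp_n(z)|\leq\alpha|z|$ on $\Delta$. The linear part $A-L$ and the nonlinear part $\vp-A$ of $\vp-L$ both have norm at most $\varepsilon$.

Define linear operators $T,T_0$ on $X$ by
$$(Tu)_n\doteq A\circ u_n-\theta^{-1}u_{n+1}\circ\vp_n,\qquad (T_0u)_n\doteq L\circ u_n-\theta^{-1}u_{n+1}\circ L.$$
The $j$-th component of $(u_{n+1}\circ\vp_n)_n$ is the series $\sum_I(u^j_{n+1,I})_n\,\vp^I$ in $\W$, where $\vp^I=(\vp^1)^{i_1}\cdots(\vp^q)^{i_q}$ has norm at most $\alpha^{|I|}$. The same holds with $L$ in place of $\vp$, so $T$ and $T_0$ are well defined and bounded. Replacing one factor at a time, we find
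$$\|\vp^I-L^I\|\leq|I|\alpha^{|I|-1}\varepsilon\leq\frac{\varepsilon}{1-\alpha}.$$
By (\ref{epsilon}) it follows that $\|T-T_0\|\leq\gamma/2$.

The operator $T_0$ acts on the sequence $(x_n)$ of coefficients of $z^I$ in the $j$-th component by $(x_n)\mapsto(\lambda_jx_n-\mu x_{n+1})$, where $\mu=\theta^{-1}\lambda^I$. For bounded $(y_n)$, the equation $\lambda_jx_n-\mu x_{n+1}=y_n$ is solved by
$$x_n=\begin{cases}
\displaystyle\ \ \frac1{\lambda_j}\sum_{k=0}^\infty\Big(\frac\mu{\lambda_j}\Big)^ky_{n+k}&\hbox{if }|\mu|<|\lambda_j|,\\[3ex]
\displaystyle-\frac1\mu\sum_{k=0}^{n-1}\Big(\frac{\lambda_j}\mu\Big)^ky_{n-1-k}&\hbox{if }|\mu|>|\lambda_j|.
\end{cases}$$
In both cases $\sup_n|x_n|\leq\gamma^{-1}\sup_n|y_n|$. Applied to every coefficient, these formulas define a linear operator $R$ on $X$ with $T_0R=\id$ and $\|R\|\leq1/\gamma$.

Thus $\|TR-\id\|=\|(T-T_0)R\|\leq1/2$, and the Neumann series gives an inverse of $TR$ of norm at most $2$. The sequence $b\doteq(\theta^n(\vp_n-A))_n$ belongs to $X$ and $\|b\|\leq\varepsilon$. Hence
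$$u\doteq R(TR)^{-1}b$$
satisfies $Tu=b$, which is (\ref{linear}), and $\|u\|\leq2\varepsilon/\gamma\leq1$. Set $h_n\doteq\id+\theta^{-n}u_n$. On $\Delta$ we have $|h_n(z)-z|\leq\theta^{-n}|z|^2$ and
\[
A\circ h_n-h_{n+1}\circ\vp_n=A-\vp_n+\theta^{-n}(Tu)_n=0.\qedhere
\]
\end{proof}

\begin{remark}
The resonant mapping $\vp_n(z)=(\lambda z_1,\lambda^2z_2+cz_1^2)$, with $0<|\lambda|<1$ and $c\neq0$, illustrates the role of the weight. No single change of coordinates linearizes it, but the sequence $h_n(z)=(z_1,z_2-nc\lambda^{-2}z_1^2)$ solves the Schr\"oder equation. A weight $\theta<1$ makes room for this growth.
\end{remark}

\section{The Loewner PDE}

\begin{definition}\label{herglotz}
Let $d\in[1,\infty]$, and let $\Lambda$ be a matrix whose eigenvalues have negative real part. A mapping $H\colon D\times\R^+\to\C^q$ is a {\sl dilation Herglotz vector field of order $d$} with linear part $\Lambda$ if
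\begin{itemize}
\item[a)] $H(z,\cdot)$ is measurable for each $z\in D$;
\item[b)] for a.e. $t$ the field $H(\cdot,t)$ is holomorphic, has the form $\Lambda z+O(|z|^2)$, and is an infinitesimal generator, that is, its flow on $D$ exists for all positive times;
\item[c)] each compact $K\subset D$ admits $c_K\in L^d_{loc}(\R^+,\R^+)$ with $|H(z,t)|\leq c_K(t)$ on $K\times\R^+$.
\end{itemize}
A family of holomorphic mappings $(f_t\colon D\to\C^q)_{t\geq0}$ is {\sl locally absolutely continuous of order $d$} if each compact $K\subset D$ admits $m_K\in L^d_{loc}(\R^+,\R^+)$ with
\begin{equation}\label{AC}
|f_s(z)-f_t(z)|\leq\int_s^tm_K(\tau)\,d\tau,\quad z\in K,\ 0\leq s\leq t.
\end{equation}
When no order is mentioned we mean $d=1$, which is the weakest condition.
\end{definition}

We can now prove the full form of Theorem \ref{intro}.

\begin{theorem}\label{main}
Let $H$ be a dilation Herglotz vector field of order $d\in[1,\infty]$ with linear part $\Lambda$ on a complete hyperbolic domain $D\subset\C^q$. Then (\ref{PDE}) has a solution by univalent mappings $(f_t\colon D\to\C^q)$, locally absolutely continuous of order $d$, such that
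\begin{itemize}
\item[i)] $\bigcup_{t\geq0}f_t(D)=\C^q$;
\item[ii)] if $\Lambda$ has no real resonance, then $(e^{\Lambda t}\circ f_t)$ is uniformly bounded near the origin;
\item[iii)] every locally absolutely continuous solution by holomorphic mappings $(g_t\colon D\to\C^q)$ equals $(\Psi\circ f_t)$ for some holomorphic $\Psi\colon\C^q\to\C^q$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{odelemma}, equation (\ref{ODE}) defines a dilation evolution family. The absence of real resonances means exactly that $\theta=1$ satisfies (\ref{gap}), and in that case we take $\theta=1$. Otherwise we take any $\theta\in(\rho,1)$ outside the countable set excluded by (\ref{gap}).

The statement is invariant under linear conjugation, so we may work in the coordinates of Proposition \ref{core}. Proposition \ref{extension} then gives univalent mappings $(f_t)$ satisfying (\ref{functional}), i) and ii). By Lemma \ref{pdelemma} this family is locally absolutely continuous of order $d$ and solves (\ref{PDE}).

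By the same lemma, a family $(g_t)$ as in iii) satisfies $g_t\circ\vp_{s,t}=g_s$. Hence $g_t\circ f_t^{-1}=g_s\circ f_s^{-1}$ on $f_s(D)$ for $s\leq t$. By i) these mappings glue to the required $\Psi$.
\end{proof}

\appendix

\section{Auxiliary lemmas}

The following two facts are known, see \cite{AB} and \cite{ABHK}. We include the standard arguments, which are short in the presence of a common fixed point. Here $H$ is as in Theorem \ref{main}.

\begin{lemma}\label{odelemma}
The solutions of (\ref{ODE}) exist for all $t\geq s$ and form a dilation evolution family.
\end{lemma}

\begin{proof}
By c) and Cauchy's estimates, $H(\cdot,t)$ is locally Lipschitz with constants locally integrable in $t$. Picard iteration therefore gives local solutions, which are unique in both time directions and holomorphic in the initial point. A solution $x(t)$ can be continued as long as it stays in a compact subset of $D$. So for global existence it suffices to show that $\kappa(x(t))$ is nonincreasing, where $\kappa\doteq k_D(0,\cdot)$.

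The function $\kappa$ is locally Lipschitz, because $k_D\leq k_B$ on any ball $B\subset D$. Thus $\kappa\circ x$ is locally absolutely continuous. For a.e. $t$ we have $x'(t)=H(x(t),t)$, and the flow $(\psi_\tau)_{\tau\geq0}$ of $H(\cdot,t)$ consists of holomorphic self-mappings of $D$ fixing $0$. For such $t$, as $\tau\to0^+$,
$$\kappa(x(t+\tau))=\kappa(\psi_\tau(x(t)))+o(\tau)\leq\kappa(x(t))+o(\tau).$$
Hence $(\kappa\circ x)'\leq0$ a.e., as required.

Uniqueness gives the composition law, the injectivity of $\vp_{s,t}$, and $\vp_{s,t}(0)=0$. Differentiating the integral form of (\ref{ODE}) at $z=0$ gives $d\vp_{s,t}(0)=\id+\int_s^t\Lambda\,d\vp_{s,\tau}(0)\,d\tau$, so $d\vp_{s,t}(0)=e^{\Lambda(t-s)}$.
\end{proof}

\begin{lemma}\label{pdelemma}
A family of holomorphic mappings $(g_t\colon D\to\C^q)$ satisfies $g_t\circ\vp_{s,t}=g_s$ for all $s\leq t$ if and only if it is a locally absolutely continuous solution of (\ref{PDE}). In that case it is locally absolutely continuous of order $d$.
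\end{lemma}

\begin{proof}
First let $(g_t)$ be any locally absolutely continuous family, and let $Z\subset D$ be countable and dense. For a.e. $t$, the derivative $\partial_tg_t(z)$ exists for all $z\in Z$, and $t$ is a Lebesgue point of $m_{\Omega(k)}$ for all integers $k\geq1$. For such $t$ the quotients $(g_{t+\tau}-g_t)/\tau$ are locally bounded as $\tau\to0$, so they converge uniformly on compacta by Vitali's theorem. Thus
$$E_t\doteq\partial_tg_t+dg_t\,H(\cdot,t)$$
is holomorphic on $D$ for a.e. $t$. By (\ref{AC}) and Cauchy's estimates, $dg_t(z)$ is locally bounded in $(z,t)$. Hence for each $s$ and $z$ the curve $t\mapsto g_t(\vp_{s,t}(z))$ is locally absolutely continuous, and
\begin{equation}\label{chainrule}
\frac{d}{dt}\,g_t(\vp_{s,t}(z))=E_t(\vp_{s,t}(z))\quad\hbox{for a.e. }t\geq s.
\end{equation}
If $(g_t)$ solves (\ref{PDE}), this curve is constant, so $g_t\circ\vp_{s,t}=g_s$.

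Conversely, assume the functional equation. Let $K=\Omega(r)$ and let $N\geq1$ be an integer. The mappings $g_t=g_N\circ\vp_{t,N}$, $t\leq N$, are uniformly bounded on $\Omega(r+1)$, so their differentials have a common bound $M_N$ on $K$. For $z\in K$ and $s\leq t\leq N$, integration of $dg_t$ along the path $\tau\mapsto\vp_{s,\tau}(z)\in K$ gives
$$|g_s(z)-g_t(z)|=|g_t(\vp_{s,t}(z))-g_t(z)|\leq M_N\int_s^tc_K(\tau)\,d\tau.$$
Splitting an arbitrary interval at the integers, we obtain (\ref{AC}) with $m_K\doteq M_Nc_K$ on $[N-1,N)$, and this function is in $L^d_{loc}$.

Now (\ref{chainrule}) with $s=0$ shows that, for a.e. $t$, the mapping $E_t\circ\vp_{0,t}$ vanishes on $Z$, and hence on $D$. Since $\vp_{0,t}(D)$ contains a neighborhood of $0$, the identity principle gives $E_t=0$, which is (\ref{PDE}).
\end{proof}

\end{document}
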